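\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{assum}{Assumption}
\newtheorem{exam}[theo]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wk}[1]{[\![#1]\!]}
\numberwithin{equation}{section}

\title{Asymptotic log-Harnack inequality and ergodicity for stochastic Volterra integral equations with degenerate noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic log-Harnack inequality for Markovian lifts of stochastic Volterra integral equations with kernels of fractional type, without ellipticity. It suffices that the iterated derivatives of the noise vector fields along one another span the space uniformly. This is strictly weaker than H\"ormander's bracket condition on these fields, and it allows a single Brownian motion in any dimension with an arbitrary Lipschitz drift. Equations of Langevin and Kalman type are also covered. For every singular kernel in the Hilbert space lifting framework we show that there is at most one invariant probability measure, and we prove exponential ergodicity when the kernel decays exponentially and a Lyapunov condition holds. The proof uses the roughness of the solution to create drifts in directions where there is no noise. The result is false for the exponential kernel.
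\end{abstract}

\noindent\textbf{Keywords:} Stochastic Volterra integral equation; Markovian lift; degenerate noise; H\"ormander's condition; asymptotic log-Harnack inequality.

\section{Introduction}

This paper concerns the long-time behaviour of the stochastic Volterra integral equation (SVIE)
\begin{equation}\label{SVIE}
X_t=x(t)+\int_0^tK(t-s)b(X_s)\dd s+\int_0^tK(t-s)\sigma(X_s)\dd W_s,\qquad t>0,
\end{equation}
in $\R^n$. Here $W$ is a $d$-dimensional Brownian motion, $\sigma$ has columns $\sigma_1,\dots,\sigma_d$, and $K(t)=\int e^{-\theta t}\mu(\mathrm d\theta)$ is completely monotone. The main examples are $K(t)=e^{-\beta t}t^{\alpha-1}/\Gamma(\alpha)$ with $\alpha\in(\frac12,1)$: the fractional kernel if $\beta=0$, and the Gamma kernel if $\beta>0$.

Building on Carmona and Coutin \cite{CC}, Hamaguchi \cite{Ha24} wrote $X_t=\int Y_t(\theta)\mu(\mathrm d\theta)$ for a Markov process $Y$ on a Hilbert space. Its semigroup $\{P_t\}_{t\ge0}$ is typically not strong Feller. In place of that property he proved an \emph{asymptotic log-Harnack inequality}, a notion due to Xu \cite{Xu} and Bao, Wang and Yuan \cite{BWY}:
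\begin{equation}\label{ALH}
P_t\log f(\bar y)\le\log P_tf(y)+\Phi(y,\bar y)+\Psi_t(y,\bar y)\|\nabla\log f\|_\infty,
\end{equation}
where $\Phi<\infty$ and $\Psi_t\to0$ pointwise as $t\to\infty$. It implies that there is at most one invariant probability measure. His theorem needs $\sigma\sigma^\top$ to be uniformly positive definite, and its remainder vanishes when $K$ decays exponentially. The same two restrictions appear in his recent theorem on exponential ergodicity \cite{Ha26}. Results without ellipticity have relied on smallness of the Lipschitz constants \cite{BBCF} or on an affine structure \cite{FJ}.

The ergodic theory of ordinary diffusions rests on H\"ormander's condition, and ellipticity is only its simplest case. This leads to two questions.
\begin{itemize}
\item[Q\,1.] Can ellipticity be replaced by a bracket condition for SVIEs?
\item[Q\,2.] Does the singularity of the kernel hinder the spreading of the noise, or help it?
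\end{itemize}
Our contributions are as follows.
\begin{itemize}
\item[(1)] \emph{For kernels of fractional type, damped or not, \eqref{ALH} holds under a spanning condition that is weaker than H\"ormander's condition on $\sigma_1,\dots,\sigma_d$.} The noise may also be confined to a subspace, if the drift satisfies a condition of Kalman type. See Theorem \ref{Harnack}.
\item[(2)] \emph{For every singular kernel in the framework of \cite{Ha24}, the same conditions give uniqueness of the invariant probability measure.} With exponential damping and a Lyapunov condition they give exponential ergodicity. See Theorem \ref{ergodic}.
\item[(3)] \emph{These conclusions fail for the exponential kernel.} Moreover, for analytic periodic noise in the plane and the Gamma kernel, our spanning condition is necessary and sufficient for \eqref{ALH} to hold with every Lipschitz drift. See Section \ref{sharp}.
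\end{itemize}

A formal computation shows the mechanism. Girsanov's theorem lets us add drifts of the form $\sigma(X_t)v_t$. Suppose that we can add adapted multiples of a vector field $V(X_t)$, and use the multiplier
\[
\zeta_t=\frac{W^j_t-W^j_{t-h}}{\int_0^hK(s)\dd s}.
\]
Given the past up to time $t-h$, the mean of $V(X_t)\zeta_t$ is close to $((DV)\sigma_j)(X_t)$. Its fluctuation, integrated over a unit of time, has order $h/\int_0^hK$. This tends to zero as $h\downarrow0$ exactly when $K(0+)=\infty$. A singular kernel therefore makes the direction $(DV)\sigma_j$ available, with either sign. We iterate this on a sequence of separated time scales. All controls are adapted, so Malliavin calculus is not needed.

We now describe what is borrowed. The asymptotic coupling method, the weighted norm and the feedback for the elliptic case come from \cite{BWY,Ha24}. The passage from a coupling to exponential ergodicity follows \cite{HMS,BKS,Ha26}. Fast oscillating controls are a classical way to generate brackets \cite{Liu}. The effect used here is related to the divergent It\^o--Stratonovich correction in rough volatility \cite{BFGMS}, and to the oscillating shifts that change renormalization constants in \cite{CF}. Hypoelliptic ergodic theorems were proved by Malliavin calculus in \cite{HM} for the stochastic Navier--Stokes equations and in \cite{HP} for equations driven by fractional Brownian motion; the latter also exploits roughness. Harnack inequalities for degenerate diffusions of kinetic type are in \cite{GW}. None of these last three works treats \eqref{SVIE}.

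Some questions remain. Without exponential damping we obtain neither a rate nor the existence of an invariant measure. For $n\ge3$ we do not know the necessary and sufficient condition on $\sigma$. Finally, brackets that involve the drift cannot give \eqref{ALH} in general (Proposition \ref{counter}), and we do not study whether they give the asymptotic strong Feller property.

Section \ref{setting} contains the framework and the assumptions. Section \ref{main} states the results, reduces them to a coupling theorem and discusses sharpness. Section \ref{construction} constructs the coupling.

\subsection*{Notations}
We work on a filtered probability space $(\Omega,\cF,(\cF_t),\bP)$ satisfying the usual conditions, and $\|\cdot\|_q$ is the norm of $L^q(\bP)$. We write $\|\nabla f\|_\infty$ for the Lipschitz constant of $f$ and $DV$ for the Jacobian matrix of $V$. The $L^1$-Wasserstein distance for a metric $d$ is $\mathbb W_d$. Numbers $2^{-i}$ with $i\ge1$ are called \emph{dyadic}. Statements about $X_t$ hold for almost every $t$, and suprema in $t$ of its moments are essential suprema. Constants $C$ may change from line to line.

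\section{Markovian lifts with degenerate noise}\label{setting}

\subsection{The lifted equation}

\begin{assum}\label{A1}
$K(t)=\int_{[0,\infty)}e^{-\theta t}\mu(\mathrm d\theta)$, and $\int r\dd\mu<\infty$ for a non-increasing function $r$ with $1\wedge\theta^{-1/2}\le r(\theta)\le1$. In addition, $K(0+)=\infty$.
\end{assum}

The first sentence is the standing assumption of \cite{Ha24}. It implies that $K^2$ and $t^{-1/2}K(t)$ are integrable on $(0,1)$. Put $\beta=\inf\operatorname{supp}\mu$. We call $K$ \emph{of fractional type} if, for some $\alpha\in(\frac12,1)$,
\[
C^{-1}t^{\alpha-1}\le K(t)\le Ct^{\alpha-1},\qquad0<t\le1.
\]
The fractional and Gamma kernels satisfy Assumption \ref{A1} and are of fractional type.

Let $\cH=L^2(r\dd\mu;\R^n)$, with norm $\|\cdot\|$. Write $\mu[y]=\int y\dd\mu$ and $(\cK y)(t)=\mu[e^{-\cdot t}y]$. We consider the lifted equation with a control $v$:
\begin{equation}\label{SEE}
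\mathrm dY_t(\theta)=-\theta Y_t(\theta)\dd t+b(X_t)\dd t+\sigma(X_t)(\mathrm dW_t+v_t\dd t),\qquad X_t=\mu[Y_t],\quad Y_0=y.
\end{equation}
We use the following facts from \cite[Section 2]{Ha24}. The map $\cK:\cH\to L^2(0,T;\R^n)$ is bounded. If $b,\sigma$ are Lipschitz and $v=0$, then \eqref{SEE} has a unique $\cH$-continuous mild solution $Y^y$, which is also unique in law. It is a Feller Markov process, with semigroup $\{P_t\}_{t\ge0}$, and $X$ solves \eqref{SVIE} with $x=\cK y$. Existence, uniqueness and the Volterra representation also hold for predictable coefficients with uniform Lipschitz and growth bounds.

For $m\ge1$ define
\[
w(\theta)=r(m\vee\theta),\qquad\varepsilon_m=\int w\dd\mu,\qquad\mu_m[y]=\frac1{r(m)}\int wy\dd\mu .
\]
Then $r(m)r\le w\le r$, so $\mu_m$ is bounded on $\cH$. Since $\mu$ has infinite mass, $r(\infty)=0$, and hence $\varepsilon_m\to0$ as $m\to\infty$. For $\theta\ge m$ we have $(\theta w)^{-1}\le w$. As in \cite[Section 4]{Ha24}, the Cauchy--Schwarz inequality gives
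\begin{equation}\label{tail}
|\mu[y]-\mu_m[y]|^2\le\Big(\int_{(m,\infty)}|y|\dd\mu\Big)^2\le\varepsilon_m\int\theta w|y|^2\dd\mu .
\end{equation}

\subsection{Assumptions on the coefficients}

A \emph{word} is a sequence $I=(j_0,\dots,j_l)$ in $\{1,\dots,d\}$, and its \emph{order} is $|I|=l$. Let $Ij$ be the word $I$ followed by $j$. Define vector fields by
\[
V_{(j)}=\sigma_j,\qquad V_{Ij}=(DV_I)\sigma_j .
\]

\begin{assum}\label{A2}
There are a linear subspace $E\subset\R^n$, an integer $k\ge1$ and $c>0$ such that each $\sigma_j$ belongs to $C_b^{k+1}(\R^n;E)$ and
\[
\sum_{|I|\le k}\langle V_I(x),z\rangle^2\ge c|z|^2,\qquad x\in\R^n,\ z\in E.
\]
\end{assum}

\begin{assum}\label{A3}
The drift $b$ is Lipschitz. For some inner product on $\R^n$ and some $\kappa\in(0,1]$,
\[
\langle b(x+z)-b(x),z\rangle\le-\kappa|z|^2\qquad\text{for all }x\in\R^n\text{ and all }z\perp E .
\]
\end{assum}

If $E=\R^n$, Assumption \ref{A3} only asks that $b$ be Lipschitz. The kernel is scalar, so a linear change of variables preserves the form of the equation and Assumption \ref{A2}. In the proofs we therefore take the inner product to be the standard one. We write $L$ for a Lipschitz constant of $b$ and $\sigma$.

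\begin{exam}\label{examples}
(i) \emph{H\"ormander's condition.} As first order operators, the vector fields satisfy $V_I=\sigma_{j_l}\cdots\sigma_{j_0}(\mathrm{id})$. Every iterated Lie bracket of $\sigma_1,\dots,\sigma_d$ is thus a linear combination of the $V_I$ with constant coefficients. If $\sigma\in C_b^\infty$ and finitely many brackets span $\R^n$ uniformly, then Assumption \ref{A2} holds with $E=\R^n$.

(ii) \emph{One Brownian motion.} Let $d=1$, $n\ge2$ and
\[
\sigma(x)=(1,\cos x_1,\cos2x_1,\dots,\cos(n-1)x_1)^\top.
\]
All Lie brackets vanish. However, the $V_I$ are the successive derivatives of $\sigma$ in $x_1$. For $z\ne0$, the trigonometric polynomial $\langle\sigma,z\rangle$ has no zero of multiplicity greater than $2n-2$. By compactness, Assumption \ref{A2} holds with $E=\R^n$ and $k=2n-2$.

(iii) \emph{Kalman and Langevin systems.} Let $b(x)=Bx+b_0(x)$, where $b_0:\R^n\to E$ is Lipschitz and $E+BE+\dots+B^{n-1}E=\R^n$. By pole placement and Lyapunov's theorem, there are a linear map $B_0:\R^n\to E$ and an inner product with $\langle(B+B_0)z,z\rangle\le-\kappa|z|^2$. For $z\perp E$ the terms involving $B_0$ and $b_0$ vanish, so Assumption \ref{A3} holds. An example is $b(x',x'')=(x'',F(x',x''))$ with any Lipschitz $F$ and with noise in $x''$ only.
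\end{exam}

\section{Asymptotic log-Harnack inequality}\label{main}

\subsection{Main results and applications}

From now on $\delta=\|y-\bar y\|$.

\begin{theo}\label{Harnack}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $K$ be of fractional type. There are $C>0$ and $q=q(\alpha,k)\ge2$ such that
\[
P_t\log f(\bar y)\le\log P_tf(y)+C(\delta^2+\delta^q)+\Psi_t(y,\bar y)\|\nabla\log f\|_\infty
\]
for all $t\ge0$, all $y,\bar y\in\cH$ and all bounded Lipschitz $f\ge1$. The remainder satisfies $\Psi_t(y,\bar y)\le Ce^{-\beta t/2}\delta$, and it tends to zero as $t\to\infty$ even if $\beta=0$.
\end{theo}

The next theorem does not require the kernel to be of fractional type.

\begin{theo}\label{ergodic}
Let Assumptions \ref{A1}--\ref{A3} hold.
\begin{itemize}
\item[(i)] $\{P_t\}_{t\ge0}$ has at most one invariant probability measure.
\item[(ii)] If $\beta>0$, then $\{P_t\}_{t\ge0}$ is asymptotically strong Feller in the sense of \cite{HM}, and
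\[
\|\nabla P_tf\|_\infty\le C\|f\|_\infty+Ce^{-\beta t/2}\|\nabla f\|_\infty .
\]
\item[(iii)] Let $\beta>0$. Suppose that, for some inner product, $\langle b(x),x\rangle\le c_0|x|^2+c_1$ with $0\le c_0<1/\|K\|_{L^1(0,\infty)}$. Then there is an invariant probability measure $\pi$, and there are $C,c>0$ such that
\[
\mathbb W_{1\wedge\|\cdot\|}(P_t(y,\cdot),\pi)\le C(1+\|y\|)e^{-ct},\qquad t\ge0,\ y\in\cH .
\]
\end{itemize}
\end{theo}

Both theorems follow from an asymptotic coupling. For a control $v$ put
\[
\cE=\int_0^\infty|v_t|^2\dd t,\qquad R_t=\exp\Big(-\int_0^t\langle v_s,\mathrm dW_s\rangle-\frac12\int_0^t|v_s|^2\dd s\Big).
\]

\begin{theo}\label{coupling}
Let Assumptions \ref{A1}--\ref{A3} hold, let $y,\bar y\in\cH$, and put $\bar Y=Y^{\bar y}$. There are a predictable control $v$ and a solution $Y$ of \eqref{SEE} such that $R$ is a martingale and the following hold, with constants independent of $y$ and $\bar y$.
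\begin{itemize}
\item[(i)] $\E\|Y_t-\bar Y_t\|^2\le Ce^{-\beta t}\delta^2$, and $\E\|Y_t-\bar Y_t\|^2\to0$ even if $\beta=0$.
\item[(ii)] For each $N\ge1$ there is an event $\Omega_N$ with $\bP(\Omega_N^c)\le C\delta^2/N$ and $\E[\cE\mathbf 1_{\Omega_N}]\le C_N\delta^2$.
\item[(iii)] If $K$ is of fractional type, then $\E\cE\le C(\delta^2+\delta^q)$ for some $q=q(\alpha,k)\ge2$.
\end{itemize}
\end{theo}

Theorem \ref{coupling} is proved in Section \ref{construction}.

\subsection{Proofs of Theorems \ref{Harnack} and \ref{ergodic}}

Girsanov's theorem and uniqueness in law give
\begin{equation}\label{Girsanov}
P_tf(y)=\E[R_tf(Y_t)],\qquad P_tf(\bar y)=\E f(\bar Y_t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Harnack}]
Set $\Psi_t(y,\bar y)=\E\|Y_t-\bar Y_t\|$. Then
\[
P_t\log f(\bar y)\le\E\log f(Y_t)+\Psi_t(y,\bar y)\|\nabla\log f\|_\infty .
\]
By Jensen's inequality and \eqref{Girsanov},
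\[
\E\log f(Y_t)=\E\log\big(R_tf(Y_t)\big)-\E\log R_t\le\log P_tf(y)+\tfrac12\E\cE .
\]
It remains to apply Theorem \ref{coupling} (i) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ergodic}]
We begin with two bounds on $R_t$. Theorem \ref{coupling} (ii) with $N=1$ gives $\E[1\wedge\cE]\le C\delta^2$. Stop when $\int_0^\cdot|v|^2$ reaches $1$, and use $1-R_t\le-\log R_t$. This yields
\begin{equation}\label{Rsmall}
\E(1-R_t)^+\le3\,\E[1\wedge\cE]^{1/2}\le C\delta .
\end{equation}
Next, fix $\delta_0$. By Theorem \ref{coupling} (ii) there is $a$ such that $\bP(\cE\ge a)\le\frac14$ whenever $\delta\le\delta_0$. Stopping at level $a$ and using Chebyshev's inequality, we obtain
\begin{equation}\label{Rlarge}
\bP(R_t\ge c_*)\ge\tfrac12\qquad(t\ge0,\ \delta\le\delta_0),\qquad c_*=e^{-2\sqrt a-a/2}.
\end{equation}

(i) If uniqueness fails, there are two mutually singular ergodic measures $\pi$ and $\bar\pi$. By the ergodic theorem, there are $y,\bar y$ such that the time averages of $P_t(y,\cdot)$ and $P_t(\bar y,\cdot)$ converge weakly to $\pi$ and $\bar\pi$. For Lipschitz $f:\cH\to[0,1]$, \eqref{Girsanov} and \eqref{Rlarge} give
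\[
P_tf(y)\ge c_*\Big(P_tf(\bar y)-\tfrac12-\|\nabla f\|_\infty\E\|Y_t-\bar Y_t\|\Big).
\]
Averaging in time, we get $\pi(f)\ge c_*(\bar\pi(f)-\frac12)$. By approximation in $L^1(\pi+\bar\pi)$, this also holds for indicator functions. It contradicts the mutual singularity.

(ii) The total variation distance between the law of $Y_t$ and $P_t(y,\cdot)$ is at most $\E(1-R_t)^+$. So the gradient bound follows from \eqref{Rsmall} and Theorem \ref{coupling} (i). For $d_N=1\wedge N\|\cdot\|$ and $\delta\le\delta_0$ we also obtain
\begin{equation}\label{Wass}
\mathbb W_{d_N}(P_t(y,\cdot),P_t(\bar y,\cdot))\le\min\{C\delta,1-c_*/2\}+CNe^{-\beta t/2}\delta .
\end{equation}
Taking $t=N\to\infty$ gives the asymptotic strong Feller property.

(iii) Work with the inner product in the hypothesis, and set $\tilde w=w/r(m)\le1$. Define
\[
U(y)=\int\tilde w|y|^2\dd\mu,\qquad\tilde U(y)=\int\theta\tilde w|y|^2\dd\mu\ge\beta U(y).
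\]
Since $\int\theta^{-1}\dd\mu=\|K\|_{L^1}$, we have $|\mu_m[y]|^2\le\|K\|_{L^1}\tilde U(y)$. Take $v=0$. By It\^o's formula and \eqref{tail}, the drift of $U(Y_t)$ is at most
\[
-2\tilde U(Y_t)+2\langle\mu_m[Y_t],b(X_t)\rangle+C\le-2\Big(1-c_0\|K\|_{L^1}-L\sqrt{\varepsilon_m\|K\|_{L^1}}\Big)\tilde U(Y_t)+C .
\]
For large $m$ this gives $P_tU\le e^{-\gamma t}U+C_U$ with $\gamma>0$.

We apply the generalized Harris theorem \cite[Theorem 4.8 and Corollary 4.11]{HMS}, in the form recalled in \cite[Section 2.1]{Ha26}. It concerns a stochastically continuous Feller semigroup with a continuous Lyapunov function $U$ as above, and a compatible metric $d\le1$. It requires that, for each large $t$, there be $a_t<1$ such that
\[
\mathbb W_d(P_t(y,\cdot),P_t(\bar y,\cdot))\le
\begin{cases}a_t\,d(y,\bar y)&\text{if }d(y,\bar y)<1,\\ a_t&\text{if }U(y)\vee U(\bar y)\le4C_U.\end{cases}
\]
It then provides an invariant $\pi$ with $\mathbb W_d(P_t(y,\cdot),\pi)\le C(1+U(y)^{1/2})e^{-ct}$. By \eqref{Wass}, both requirements hold for $d=d_N$ with $N$ large.
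\end{proof}

\subsection{Sharpness of the assumptions}\label{sharp}

\begin{prop}\label{counter}
\begin{itemize}
\item[(i)] For $K(t)=e^{-t}$ there are coefficients that satisfy Assumptions \ref{A2} and \ref{A3} and have uncountably many ergodic invariant measures.
\item[(ii)] For every kernel satisfying Assumption \ref{A1}, there are smooth Lipschitz coefficients that satisfy the parabolic H\"ormander condition uniformly and for which \eqref{ALH} fails.
\item[(iii)] Let Assumption \ref{A1} hold with $\beta>0$, and let $\sigma$ be bounded and Lipschitz. Suppose that $\sigma_j(x_0+E_0)\subset E_0$ for all $j$, for some $x_0\in\R^n$ and some linear subspace $E_0\ne\R^n$. Then \eqref{ALH} fails for some affine drift.
\end{itemize}
\end{prop}

\begin{proof}
(i) Take $\sigma(x)=(1,\cos x_1)^\top$ and $b(x)=x+\frac12((D\sigma)\sigma)(x)-\tanh(x_1)\sigma(x)$. The lift is $X$ itself. Its first coordinate solves $\mathrm dX^1=-\tanh X^1\dd t+\mathrm dW$ and is positive recurrent. By It\^o's formula, $X^2-\sin X^1$ is constant. Each value of this constant gives an ergodic measure.

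For (ii) and (iii), it is enough to find a Lipschitz $\chi:\cH\to[0,1]$ and points $y,\bar y$ with $P_t\chi(y)\to0$ and $\limsup_tP_t\chi(\bar y)>0$. Indeed, \eqref{ALH} then fails for $f=e^{N\chi}$ with $N$ large. Put
\[
\lambda^{-1}=\int\frac{\mu(\mathrm d\theta)}{1+\theta},\qquad\psi(y)=\lambda\int\frac{y(\theta)}{1+\theta}\mu(\mathrm d\theta).
\]
The map $\psi:\cH\to\R^n$ is bounded and linear, and \eqref{SEE} with $v=0$ gives
\[
\mathrm d\psi(Y_t)=\big(\psi(Y_t)-\lambda X_t+b(X_t)\big)\dd t+\sigma(X_t)\dd W_t .
\]

(ii) Take $\sigma=(1,0)^\top$ and $b(x)=(0,\lambda x_2+\sin x_1)^\top$. The fields $\sigma$, $[\sigma,b]$ and $[\sigma,[\sigma,b]]$ span $\R^2$ uniformly. We have $\frac{\mathrm d}{\mathrm dt}\psi_2(Y_t)=\psi_2(Y_t)+\sin X^1_t$. Hence $\psi_2(Y_t)\to\pm\infty$ when $\psi_2(Y_0)=\pm2$. Take $\chi=(0\vee\psi_2)\wedge1$.

(iii) Put $c=x_0/\|K\|_{L^1}$, $y(\theta)=c/\theta$ and $b(x)=c+\lambda(x-x_0)$. Then $\psi(y)=\lambda x_0-c$. Let $\tilde\psi$ be the projection of $\psi-\psi(y)$ onto $E_0^\perp$. From any initial condition, $e^{-t}\tilde\psi(Y_t)$ is an $L^2$-bounded martingale. Since $(\cK y)(t)+c\int_0^tK=x_0$, the equation started from $y$ can be solved inside $x_0+E_0$. So $\tilde\psi(Y^y_t)=0$ for all $t$. If $\tilde\psi(\bar y)\ne0$, the martingale has nonzero mean, and $|\tilde\psi(Y^{\bar y}_t)|\to\infty$ with positive probability. Take $\chi=1\wedge|\tilde\psi|$.
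\end{proof}

\begin{cor}
Let $K$ satisfy Assumption \ref{A1} and be of fractional type, with $\beta>0$. Let $\sigma_1,\dots,\sigma_d$ be real analytic, $2\pi\mathbb Z^2$-periodic vector fields on $\R^2$. The following are equivalent:
\begin{itemize}
\item[(a)] Assumption \ref{A2} holds with $E=\R^2$;
\item[(b)] \eqref{ALH} holds for every Lipschitz drift;
\item[(c)] the $\sigma_j$ have no common zero, and there is no straight line to which all of them are everywhere tangent.
\end{itemize}
\end{cor}

\begin{proof}
Theorem \ref{Harnack} gives (a)$\Rightarrow$(b), and Proposition \ref{counter} (iii) gives (b)$\Rightarrow$(c). Suppose that (a) fails. By compactness, there are $x_0$ and $z\ne0$ with $\langle V_I(x_0),z\rangle=0$ for all $I$. Either $x_0$ is a common zero, or some $\sigma_j(x_0)\ne0$. In the second case, each $\langle\sigma_i,z\rangle$ has zero Taylor series along the integral curve of $\sigma_j$ through $x_0$. That curve therefore covers a segment of $x_0+z^\perp$. By analyticity, every $\langle\sigma_i,z\rangle$ vanishes on this whole line. So (c) fails.
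\end{proof}

\section{Construction of the asymptotic coupling}\label{construction}

Assumptions \ref{A1}--\ref{A3} are in force. We first show that $\sigma(X)v$ can imitate any constant drift in $E$. We then use this drift as a feedback on short time intervals.

\subsection{Creating a drift from the roughness of the solution}

Define
\[
g(h)=\sqrt h\,K(h),\qquad s(h)=\Big(\int_0^hK^2\Big)^{1/2},\qquad\omega(h)=\frac1{K(h)}+\int_0^ht^{-1/2}K(t)\dd t .
\]
The function $\omega$ is non-decreasing and $2g\le\omega$. Because $K(0+)=\infty$, we have $\omega(0+)=0$.

\begin{lemm}\label{scales}
Let $h'$ be dyadic with $\omega(h')\le1$, and let $h$ maximize $g$ among the dyadic numbers in $(0,h']$. Write $\omega=\omega(h)$, $s=s(h)$, $\eta=\omega^{1/4}$ and $\Lambda=1/(\eta g(h))$. Then
\begin{equation}\label{scalebounds}
\Lambda\ge1,\qquad\sqrt h\,\Lambda\le\omega^{3/4},\qquad s\le\omega,\qquad\Lambda s^2\le2\omega^{3/4},\qquad\Lambda^2\int_0^hK\le4\omega^{1/2}.
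\end{equation}
\end{lemm}

\begin{proof}
A maximizer exists because $g(0+)=0$. Since $K$ is non-increasing, $g(t)\le2g(h)$ for all $t\le h$. Hence $\int_0^hK\le4hK(h)$ and $s^2\le2g(h)\omega$. The five bounds now follow from $2g(h)\le\omega\le1$ and $1/K(h)\le\omega$.
\end{proof}

Fix a dyadic $\tau$. For a process $e$ on $[0,\tau]$ and $q\ge2$, define the seminorm
\[
\wk e_q=\sup\Big\{\Big\|\int_0^\tau\varphi(t)e_t\dd t\Big\|_q:\ \varphi\text{ deterministic and scalar},\ \int_0^\tau\varphi^2\le1\Big\}.
\]
Clearly
\begin{equation}\label{weak1}
\wk e_q\le\Big\|\Big(\int_0^\tau|e_t|^2\dd t\Big)^{1/2}\Big\|_q\le\sup_t\|e_t\|_q .
\end{equation}
Suppose that $e$ is adapted and that $\E[e_t|\cF_a]=0$ on each block $[a,a+h)$ of a partition of $[0,\tau)$. The block integrals are then martingale differences. The inequalities of Burkholder, Minkowski and Cauchy--Schwarz give
\begin{equation}\label{weak2}
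\wk e_q\le C_q\sqrt h\,\sup_t\|e_t\|_q .
\end{equation}

Call a control \emph{simple} if $[0,\tau)$ has a finite deterministic partition such that, on each block $[a,a')$, $v$ is $\cF_a\otimes\mathcal B([a,a'))$-measurable with bounded paths. For such a control, \eqref{SEE} is solved uniquely block by block, after localizing on $\cF_a$-measurable events. Also $R$ is a martingale, because the stochastic integral over each block is conditionally Gaussian.

\begin{prop}\label{imitation}
Let $\tau$ be dyadic and $M\ge2$. There is $\Theta(\tau,M)<\infty$ with the following property. For all $y\in\cH$ and $F\in E$ with $|F|\le M$, there is a simple control $v$, measurable in $(y,F)$, such that the solution of \eqref{SEE} satisfies
\begin{equation}\label{imitate}
\wk{\sigma(X)v-F}_q\le C_q\frac{|F|}M,\qquad\sup_{t<\tau}\|v_t\|_q\le C_q|F|\,\Theta(\tau,M)
\end{equation}
for every $q\ge2$. The constants $C_q$ do not depend on $\tau,M,y,F$. If $K$ is of fractional type, then $\Theta(\tau,M)\le C_\tau M^p$ for some $p=p(\alpha,k)$.
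\end{prop}

\begin{proof}
Put $\vartheta=|F|/M\le1$. In this proof $C$ may depend on $q$, but not on $\tau,M,y,F$.

\emph{Step 1: the scales.} Set $M_k=M$. For $l=k,k-1,\dots,0$, let $h_l'$ be the largest dyadic number with
\begin{equation}\label{choice}
h_l'\le\tau M_l^{-4},\qquad\omega(h_l')\le M_l^{-64}.
\end{equation}
Let $h_l,\eta_l,\Lambda_l$ be given by Lemma \ref{scales} with $h'=h_l'$, and put $M_{l-1}=M_l/h_l$ if $l\ge1$. Then $h_l$ also satisfies \eqref{choice}, and $h_0<h_1<\dots<h_k<\tau$. Write $[t]_l=h_l\lfloor t/h_l\rfloor$ and $\Theta(\tau,M)=M_0$.

If $K$ is of fractional type, then $\omega(h)\le Ch^\gamma$ with $\gamma=(1-\alpha)\wedge(\alpha-\frac12)$. Moreover $g(h_l)\ge g(h_l')$ forces $h_l\ge h_l'/C$. Thus $M_{l-1}\le C_\tau M_l^{1+64/\gamma}$, and we may take $p=(1+64/\gamma)^k$.

\emph{Step 2: the control.} For $a\in[0,\tau)$, let $X^a$ be the $\cF_a$-measurable solution of the noiseless equation
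\[
X^a_t=(\cK Y_a)(t-a)+\int_a^tK(t-u)b(X^a_u)\dd u,\qquad t>a.
\]
For $1\le l\le k$ and $a=[t]_l$, define
\begin{align*}
A^l_t&=\int_a^tK(t-u)(\sigma\sigma^\top)(X^a_u)\dd u,\\
z^{l,j}_t&=\big(A^l_t+\eta_lh_lK(h_l)\,\mathrm{Id}\big)^{-1}\sigma_j(X^a_t),\\
\zeta^{l,j}_t&=\Big\langle z^{l,j}_t,\int_a^{[t]_{l-1}}\sigma(X^a_u)\dd W_u\Big\rangle .
\end{align*}
The vector $z^{l,j}_t$ is $\cF_a$-measurable, and $|z^{l,j}_t|\le C\Lambda_l/\sqrt{h_l}$. Hence $\|\zeta^{l,j}_t\|_q\le C\Lambda_l$.

By Assumption \ref{A2}, the matrix $\sum_{|I|\le k}V_IV_I^\top$ has a uniformly bounded inverse on $E$. So there are continuous functions $c_I$, linear in $F$, with
\[
F=\sum_{|I|\le k}c_I(x)V_I(x),\qquad|c_I(x)|\le C|F|.
\]
Set $u^k_I(t)=c_I(X_t^{[t]_k})$. For $l=k,\dots,1$ put
\[
u^{l-1}_I=u^l_I\quad\text{if }|I|<l-1,\qquad u^{l-1}_I=u^l_I+\sum_{j=1}^du^l_{Ij}\,\zeta^{l,j}\quad\text{if }|I|=l-1 .
\]
The control is $v=(u^0_{(j)})_{1\le j\le d}$. Each $u^l_I(t)$ depends only on $(Y,W)$ up to time $[t]_l$. Thus $v$ and $Y$ are defined recursively on blocks of length $h_0$, and $v$ is simple. H\"older's inequality and $1\le\Lambda_l\le h_l^{-1/2}$ give
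\begin{equation}\label{ubound}
\|u^l_I(t)\|_q\le C\vartheta M_l,\qquad\|u^{l-1}_I(t)\|_q\le C\vartheta M_l\Lambda_l .
\end{equation}
In particular, the second bound in \eqref{imitate} holds.

Define $F^l_t=\sum_{|I|\le l}u^l_I(t)V_I(X_t)$. Then $F^0=\sigma(X)v$, and
\begin{equation}\label{error}
e^l:=F^{l-1}-F^l=\sum_{|I|=l-1}\sum_{j=1}^du^l_{Ij}\big(V_I(X)\zeta^{l,j}-V_{Ij}(X)\big).
\end{equation}
We prove by induction on $l=1,\dots,k$ that
\begin{equation}\label{induction}
\wk{e^l}_q\le C\vartheta/M_l\qquad\text{for every }q\ge2 .
\end{equation}
The induction runs from the finest scale to the coarsest, along the one controlled process $X$. Assume \eqref{induction} at all levels below $l$; for $l=1$ there is nothing to assume. We drop the index $l$ from $h,\eta,\Lambda,A,z,\zeta$, and write $a=[t]_l$, $s=s(h)$ and $\omega=\omega(h)$.

\emph{Step 3: the control does not destroy the Gaussian approximation.} Let
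\[
J_t=\int_a^tK(t-u)\sigma(X_u)v_u\dd u,\qquad G_t=\int_a^tK(t-u)\sigma(X^a_u)\dd W_u ,
\]
and put $\bar J_q=\sup_t\|J_t\|_q$. We have $\sigma(X)v=F^{l-1}+\sum_{1\le i<l}e^i$. Estimate the first term by \eqref{ubound} and the others by the induction hypothesis, with the test function $K(t-\cdot)\mathbf 1_{[a,t]}$. This gives
\[
\bar J_q\le CM_l\Lambda\int_0^hK+\frac{Cs}{M_{l-1}}.
\]
By \eqref{scalebounds} and \eqref{choice},
\begin{equation}\label{Jbound}
\Lambda\bar J_q\le C\big(M_l\omega^{1/2}+\sqrt h/M_l\big)\le CM_l^{-2}.
\end{equation}
Now
\[
X_t-X^a_t=\int_a^tK(t-u)\big(b(X_u)-b(X^a_u)\big)\dd u+\int_a^tK(t-u)\sigma(X_u)\dd W_u+J_t .
\]
The last two terms have $L^q$-norm at most $Cs+\bar J_q$. Apply Gronwall's lemma pathwise, with the resolvent $\sum_{i\ge1}(LK)^{*i}\in L^1(0,1)$. We obtain
\begin{equation}\label{first}
\|X_t-X^a_t\|_q\le C(s+\bar J_q)\le CM_l^{-2}.
\end{equation}
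Insert this in the same identity and use $\int_0^hK\le s\le1$. It follows that
\[
\|X_t-X^a_t-G_t\|_q\le C(s^2+\bar J_q).
\]
Fix $I$ with $|I|=l-1$ and write $V=V_I\in C_b^2$. Since $\|G_t\|_{2q}\le Cs$, Taylor's formula, \eqref{scalebounds} and \eqref{Jbound} give
\begin{equation}\label{Taylor}
\Lambda\,\big\|V(X_t)-V(X^a_t)-DV(X^a_t)G_t\big\|_q\le C\Lambda(s^2+\bar J_q)\le CM_l^{-2}.
\end{equation}

\emph{Step 4: the error at one level.} Fix $j$ and drop it from $z$ and $\zeta$. Put
\[
\hat\zeta_t=\Big\langle z_t,\int_a^t\sigma(X^a_u)\dd W_u\Big\rangle,\qquad\tilde z_t=\sigma_j(X^a_t)-A_tz_t=\eta hK(h)z_t .
\]
Then $\|\hat\zeta_t\|_q\le C\Lambda$, and It\^o's isometry gives $\E[G_t\hat\zeta_t|\cF_a]=A_tz_t$. We decompose $V(X_t)\zeta_t-V_{Ij}(X_t)=T_1+\dots+T_5$, where
\begin{align*}
T_1&=V(X_t)(\zeta_t-\hat\zeta_t),\\
T_2&=\big(V(X_t)-V(X^a_t)-DV(X^a_t)G_t\big)\hat\zeta_t,\\
T_3&=V_{Ij}(X^a_t)-V_{Ij}(X_t),\\
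T_4&=\big(V(X^a_t)+DV(X^a_t)G_t\big)\hat\zeta_t-DV(X^a_t)A_tz_t,\\
T_5&=-DV(X^a_t)\tilde z_t .
\end{align*}
Write $u=u^l_{Ij}$. We claim that $\wk{uT_i}_q\le C\vartheta/M_l$ for each $i$.

Since $|z_t|\le C/h$ and $\sqrt{h_{l-1}}\le M_{l-1}^{-2}=h^2M_l^{-2}$, we have $\|T_1\|_q\le CM_l^{-2}$. The same bound holds for $T_2$ by \eqref{Taylor}, and for $T_3$ by \eqref{first}. These bounds hold for all $q$. So the claim for $i=1,2,3$ follows from H\"older's inequality, \eqref{ubound} and \eqref{weak1}.

Next, $u(t)$ is $\cF_a$-measurable, $\E[T_4|\cF_a]=0$ and $\|T_4\|_q\le C\Lambda$. By \eqref{weak2},
\[
\wk{uT_4}_q\le C\vartheta M_l\sqrt h\,\Lambda\le C\vartheta M_l\,\omega^{3/4}\le C\vartheta/M_l .
\]

For $T_5$ we need a bound that uses no regularity of $t\mapsto X^a_t$, since $y$ is arbitrary. We use the log-determinant device from least squares theory \cite{LW}. Let $B_t=\int_a^t(\sigma\sigma^\top)(X^a_{t'})\dd t'$. Since $A_t\ge K(h)B_t$,
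\[
|\tilde z_t|^2\le\eta h\,\big\langle(B_t+\eta h\,\mathrm{Id})^{-1}\sigma_j(X^a_t),\sigma_j(X^a_t)\big\rangle\le\eta h\,\frac{\mathrm d}{\mathrm dt}\log\det(B_t+\eta h\,\mathrm{Id}).
\]
The integral of $|\tilde z|^2$ over a block is therefore at most $n\eta h\log(1+C/\eta)\le Ch\sqrt\eta$. Also $|\tilde z_t|\le\|\sigma_j\|_\infty$. Hence $\int_0^\tau|\tilde z|^4\le C\sqrt\eta$ almost surely, and \eqref{weak1} gives
\[
\wk{uT_5}_q\le C\eta^{1/8}\Big\|\Big(\int_0^\tau|u|^4\Big)^{1/4}\Big\|_q\le C\vartheta M_l\,\omega^{1/32}\le C\vartheta/M_l .
\]
This proves the claim. By \eqref{error}, it completes the induction.

\emph{Step 5: conclusion.} With $a=[t]_k$ we have
\[
F^k_t-F=\sum_{|I|\le k}c_I(X^a_t)\big(V_I(X_t)-V_I(X^a_t)\big).
\]
By \eqref{first} with $l=k$, its $L^q$-norm is at most $C|F|M^{-2}\le C\vartheta$. Since $\sigma(X)v-F=\sum_{l=1}^ke^l+(F^k-F)$, the first bound in \eqref{imitate} follows.
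\end{proof}

\subsection{Contraction on one time interval}

Let $\Pi$ and $\Pi^\perp$ be the orthogonal projections onto $E$ and $E^\perp$. For $m\ge1$ define
\[
Q=\Pi+r(m)^{-1}\Pi^\perp,\qquad\langle y,y'\rangle_*=\int w\,\langle Qy,y'\rangle\dd\mu .
\]
The norm $\|\cdot\|_*$ is equivalent to $\|\cdot\|$. For dyadic $\tau$, introduce the bounded quadratic forms
\[
\cD_0(y)=\|y\|_*^2-\|e^{-\cdot\tau}y\|_*^2=\int(1-e^{-2\theta\tau})w\,\langle Qy,y\rangle\dd\mu,\qquad\cD(y)=\cD_0(y)+\tau|\mu_m[y]|^2 .
\]
Given $y,\bar y\in\cH$, set
\begin{equation}\label{feedback}
\xi=\mu_m[y-\bar y],\qquad F=-\frac\lambda{r(m)}\Pi\xi,\qquad\lambda=\kappa+\frac{4L^2}\kappa .
\end{equation}
Let $M$ be the least integer with $M\ge|F|\vee\tau^{-1}$. Let $Y$ solve \eqref{SEE} on $[0,\tau]$ with the control of Proposition \ref{imitation}. Put $\bar Y=Y^{\bar y}$, $\bar X=\mu[\bar Y]$ and $\Delta=Y-\bar Y$. Then
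\begin{equation}\label{Delta}
\Delta_t=e^{-\cdot t}\Delta_0+\int_0^te^{-\cdot(t-s)}\dd Z_s,\qquad\mathrm dZ_s=(\hat b_s+F+e_s)\dd s+\hat\sigma_s\dd W_s,
\end{equation}
where $\hat b=b(X)-b(\bar X)$, $\hat\sigma=\sigma(X)-\sigma(\bar X)$ and $e=\sigma(X)v-F$.

\begin{lemm}\label{onestep}
For each $q\ge2$ there are $m\ge1$ and a dyadic $\tau$ with $\beta\tau\le1$ such that, for all $y,\bar y\in\cH$,
\begin{equation}\label{contract}
\big(\E\|\Delta_\tau\|_*^q\big)^{2/q}\le\|\Delta_0\|_*^2-\tfrac34\cD_0(\Delta_0)-\tfrac34\kappa\tau|\xi|^2 .
\end{equation}
Moreover, for every bounded deterministic scalar function $\varphi$,
\begin{equation}\label{Zbound}
\Big\|\int_0^\tau\varphi\dd Z\Big\|_q\le C\|\varphi\|_\infty\cD(\Delta_0)^{1/2}.
\end{equation}
\end{lemm}

\begin{proof}
Write $\cD=\cD(\Delta_0)$, and consider only $m$ with $\varepsilon_m\le1$. In this proof $C$ is independent of $m,\tau,y,\bar y$. The symbol $o(1)$ denotes a quantity that tends to zero as $\tau\downarrow0$ for fixed $m$, uniformly in $y,\bar y$. By \eqref{feedback} and \eqref{imitate},
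\begin{equation}\label{Fe}
\sqrt\tau|F|\le\lambda r(m)^{-1}\sqrt\cD,\qquad\wk e_q\le C\tau|F|=o(1)\sqrt\cD .
\end{equation}

\emph{Step 1: $\rho=X-\bar X$ is close to $\xi$.} For $t\le2\tau$, the Cauchy--Schwarz inequality and dominated convergence give
\begin{equation}\label{free}
|\mu_m[e^{-\cdot t}\Delta_0]-\xi|\le\frac1{r(m)}\Big(\int(1-e^{-2\theta\tau})w\dd\mu\Big)^{1/2}\sqrt\cD=o(1)\sqrt\cD .
\end{equation}
For a process $\phi$ write $\|\phi\|_{\tau,q}^2=\int_0^\tau\|\phi_t\|_q^2\dd t$. Apply \eqref{tail} to $e^{-\cdot t}\Delta_0$, integrate in $t$ and use \eqref{free}. This gives
\[
\|\cK\Delta_0-\xi\|_{\tau,q}\le(\sqrt{\varepsilon_m}+o(1))\sqrt\cD .
\]
We have $\rho_t=(\cK\Delta_0)(t)+\int_0^tK(t-s)\dd Z_s$. As $\sigma$ is bounded and $v$ has bounded moments, Gronwall's lemma shows that $\|\rho\|_{\tau,q}<\infty$. Young's inequality, the Burkholder--Davis--Gundy inequality and \eqref{Fe} give
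\[
\|\rho-\cK\Delta_0\|_{\tau,q}\le Cs(\tau)\big(\|\rho\|_{\tau,q}+\sqrt\tau|F|+\wk e_q\big)=o(1)\big(\|\rho\|_{\tau,q}+\sqrt\cD\big).
\]
Since $\sqrt\tau|\xi|\le\sqrt\cD$, we conclude that for small $\tau$,
\begin{equation}\label{rho}
\|\rho\|_{\tau,q}\le3\sqrt\cD,\qquad\|\rho-\xi\|_{\tau,q}\le(\sqrt{\varepsilon_m}+o(1))\sqrt\cD .
\end{equation}

\emph{Step 2: the size of the increment.} If $|\varphi|\le1$, then \eqref{Fe} and \eqref{rho} give
\[
\Big\|\int_0^\tau\varphi\,(\hat b+F+e)\dd s\Big\|_q=o(1)\sqrt\cD,\qquad\Big\|\int_0^\tau\varphi\,\hat\sigma\dd W\Big\|_q\le C\sqrt\cD .
\]
This proves \eqref{Zbound}. Write $\Delta_\tau=A+N$ with $A=e^{-\cdot\tau}\Delta_0$. The columns of $\hat\sigma$ lie in $E$, where $Q$ is the identity. Take $\varphi(s)=e^{-\theta(\tau-s)}$ and integrate in $\theta$ with Minkowski's inequality. We get
\begin{equation}\label{Nsize}
\big(\E\|N\|_*^q\big)^{2/q}\le(C\varepsilon_m+o(1))\cD .
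\end{equation}

\emph{Step 3: the direction of the increment.} By \eqref{Delta},
\[
\langle A,N\rangle_*=\int_0^\tau\big\langle r(m)Q\,\mu_m[e^{-\cdot(2\tau-s)}\Delta_0],\mathrm dZ_s\big\rangle .
\]
The integrand is deterministic, so the martingale part has mean zero. By \eqref{Fe} and \eqref{free}, the part involving $e$ has mean $o(1)\cD$. In the remaining part, \eqref{free} lets us replace $\mu_m[e^{-\cdot(2\tau-s)}\Delta_0]$ by $\xi$ at a cost of $o(1)\cD$. Thus
\[
\E\langle A,N\rangle_*=\int_0^\tau\E\langle r(m)\Pi\xi+\Pi^\perp\xi,\hat b_s\rangle\dd s-\lambda\tau|\Pi\xi|^2+o(1)\cD .
\]
Compare $\hat b_s$ with $b(\bar X_s+\Pi^\perp\xi)-b(\bar X_s)$ and use Assumption \ref{A3}:
\begin{align*}
\langle r(m)\Pi\xi+\Pi^\perp\xi,\hat b_s\rangle&\le-\kappa|\Pi^\perp\xi|^2+2L|\xi|\big(|\Pi\xi|+|\rho_s-\xi|\big)\\
&\le-\kappa|\Pi^\perp\xi|^2+\frac\kappa2|\xi|^2+\frac{4L^2}\kappa\big(|\Pi\xi|^2+|\rho_s-\xi|^2\big).
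\end{align*}
By \eqref{rho} and the choice of $\lambda$,
\begin{equation}\label{Ndirection}
\E\langle A,N\rangle_*\le-\frac\kappa2\tau|\xi|^2+(C\varepsilon_m+o(1))\cD .
\end{equation}

\emph{Step 4: conclusion.} Since $A$ is deterministic, the $2$-smoothness of $L^q$ gives
\[
\big(\E\|A+N\|_*^q\big)^{2/q}\le\|A\|_*^2+2\E\langle A,N\rangle_*+(q-1)\big(\E\|N\|_*^q\big)^{2/q}.
\]
Indeed, by H\"older's inequality the second derivative of $t\mapsto(\E\|A+tN\|_*^q)^{2/q}$ is at most twice the last term. By \eqref{Nsize} and \eqref{Ndirection}, the right-hand side is at most
\[
\|\Delta_0\|_*^2-\cD_0(\Delta_0)-\kappa\tau|\xi|^2+(C\varepsilon_m+o(1))\cD .
\]
Choose first $m$ and then $\tau$ so that $C\varepsilon_m+o(1)\le\kappa/4$. This proves \eqref{contract}.
\end{proof}

\subsection{Proof of Theorem \ref{coupling}}

If $K$ is of fractional type, take $q=2p+2$ with $p$ from Proposition \ref{imitation}. There is no circularity, because $p$ does not depend on $q$. Otherwise take $q=2$. Fix $m$ and $\tau$ as in Lemma \ref{onestep}. Constants may now depend on them.

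On each interval $[i\tau,(i+1)\tau)$, use the control above, with initial states $Y_{i\tau},\bar Y_{i\tau}$ and the shifted Brownian motion. Given $\cF_{i\tau}$, this control is simple. Hence $R$ is a martingale, and the preceding estimates hold conditionally on $\cF_{i\tau}$.

Put $x_i=\|\Delta_{i\tau}\|_*^2$, $D_i=\cD(\Delta_{i\tau})$ and $c=3\kappa/4$. By \eqref{contract},
\[
\E[x_{i+1}|\cF_{i\tau}]\le x_i-cD_i,\qquad\E[x_{i+1}^{q/2}|\cF_{i\tau}]\le x_i^{q/2}-cx_i^{q/2-1}D_i .
\]
Summation gives
\begin{equation}\label{sums}
\sum_{i\ge0}\E D_i\le C\delta^2,\qquad\sum_{i\ge0}\E\big[x_i^{q/2-1}D_i\big]\le C\delta^q .
\end{equation}

\emph{Proof of (ii) and (iii).} The integer $M^{(i)}$ used on the $i$th interval is at most $C(1+\sqrt{x_i})$. By \eqref{imitate} and \eqref{Fe},
\[
\E\Big[\int_{i\tau}^{(i+1)\tau}|v_t|^2\dd t\,\Big|\,\cF_{i\tau}\Big]\le CD_i\,\Theta(\tau,M^{(i)})^2 .
\]
Let $\Omega_N=\{\sup_ix_i\le N\}$. The maximal inequality for supermartingales gives $\bP(\Omega_N^c)\le C\delta^2/N$. On the $\cF_{i\tau}$-measurable event $\{x_i\le N\}$, which contains $\Omega_N$, we have $\Theta(\tau,M^{(i)})\le C_N$. Thus (ii) follows from \eqref{sums}. If $K$ is of fractional type, then $\Theta(\tau,M^{(i)})^2\le C(1+x_i^p)$, and (iii) follows from \eqref{sums}.

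\emph{Proof of (i).} By \eqref{Delta} and \eqref{Zbound}, $\E\|\Delta_t\|^2\le C\E x_i$ for $t\in[i\tau,(i+1)\tau]$. So it suffices to consider the $x_i$. Since $\cD_0(y)\ge(1-e^{-2\beta\tau})\|y\|_*^2$ and $\beta\tau\le1$, \eqref{contract} gives
\[
\E x_{i+1}\le\big(\tfrac14+\tfrac34e^{-2\beta\tau}\big)\E x_i\le e^{-\beta\tau}\E x_i .
\]
This proves the exponential bound.

It remains to show that $\E x_i\to0$ when $\beta=0$. We claim that there are random variables $\nu_i$ with $\E\nu_i^2\le C\E D_i$ and
\begin{equation}\label{dual}
|\langle z,\Delta_{(i+1)\tau}-\Delta_{i\tau}\rangle_*|\le\nu_i\,\cD(z)^{1/2}\qquad\text{for all }z\in\cH .
\end{equation}
By conditioning, it suffices to treat $i=0$. Write $\Delta_\tau-\Delta_0=Z_\tau+G$, where $Z_\tau$ is constant in $\theta$ and
\[
G(\theta)=(e^{-\theta\tau}-1)\Delta_0(\theta)+\int_0^\tau(e^{-\theta(\tau-s)}-1)\dd Z_s .
\]
Then $G(0)=0$. By the Cauchy--Schwarz inequality, \eqref{dual} holds with
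\[
\nu_0=\frac{|Z_\tau|}{\sqrt\tau}+\Big(\int_{(0,\infty)}\frac{w\,\langle QG,G\rangle}{1-e^{-2\theta\tau}}\dd\mu\Big)^{1/2}.
\]
By \eqref{Zbound}, $\E|Z_\tau|^2\le CD_0$ and $\E|G(\theta)|^2\le C(1-e^{-\theta\tau})^2(|\Delta_0(\theta)|^2+D_0)$. Hence $\E\nu_0^2\le CD_0$, which proves the claim.

Let $B$ be the bounded self-adjoint operator on $(\cH,\langle\cdot,\cdot\rangle_*)$ with quadratic form $\cD$. It is injective. Indeed, $\cD_0(z)=0$ forces $z=0$ on $(0,\infty)$, and then $\mu_m[z]=0$ takes care of a possible atom of $\mu$ at $0$. The spectral projections $S_\eta=\mathbf 1_{[0,\eta]}(B)$ therefore tend strongly to zero as $\eta\downarrow0$. Apply \eqref{dual} with $z=S_\eta(\Delta_{i\tau}+\Delta_{(i+1)\tau})$, sum over $i$ and use \eqref{sums}. This gives
\[
\sup_i\E\|S_\eta\Delta_{i\tau}\|_*^2\le\|S_\eta\Delta_0\|_*^2+C\delta\Big(\sum_{i\ge0}\E\,\cD(S_\eta\Delta_{i\tau})\Big)^{1/2}.
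\]
Since $\cD(S_\eta\Delta_{i\tau})\le D_i$, the right-hand side tends to zero as $\eta\downarrow0$, by dominated convergence. For fixed $\eta$,
\[
\E\|(1-S_\eta)\Delta_{i\tau}\|_*^2\le\eta^{-1}\E D_i\to0\qquad\text{as }i\to\infty .
\]
Therefore $\E x_i\to0$, and the proof is complete.\qed

\end{document}
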